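\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Memory cost and quantum limit of recovering interference in an unbalanced SU(1,1) interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homodyne detection brings back the fringe that is lost when an SU(1,1) interferometer is unbalanced, but the known schemes either discard most of the signal or reach only half of the visibility. We determine how much can be recovered. For an imbalance of $L$ pulses, a fixed passive network that stores $qL$ pulses recovers at most the fraction $\cos[\pi/(q+2)]$ of the balanced visibility, averaged over its output flux, even if it contains loops. A tapped delay line attains this value. We then obtain the phase information in one output port, optimized over all measurements, for any gains and losses. Without loss it is $2\min(N_1,N_2)$ per pulse, where $N_1,N_2$ are the mean pair numbers of the two amplifiers. No pulse-by-pulse measurement reaches this limit, whatever its electronics. At low gain homodyne detection is the best of these measurements to leading order, yet a single optical delay line outperforms it by a factor that diverges as the gain decreases.
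\end{abstract}

\maketitle

\section{Introduction}

Two paths that can be told apart do not interfere, but whether they can be told apart depends on the detection. The quantum eraser \cite{scully} is the familiar example. The question has a practical side in nonlinear interferometers \cite{yurke,zou}, which can probe a sample with photons that are never detected \cite{lemos}. A long sample delays one arm and so labels each photon with the amplifier that made it.

Huo {\it et al.} \cite{huo} showed that homodyne detection removes this label in a pulse-pumped SU(1,1) interferometer. For a delay $\Delta T$ and a square detector response of duration $T_R$, their visibility contains the factor $1-\Delta T/T_R$. Zhang {\it et al.} \cite{zhang} extended the method to other interferometers and exposed a trade-off. Long averaging raises the visibility, but the fringe shrinks as $1/T_R$. Adding an electronically delayed copy of the current keeps the signal, but limits the factor to $1/2$. The covariance matrix and squeezing of the output have also been studied \cite{guo,zhao}. These works analyze particular measurements, while recent Fisher-information studies of nonlinear interferometers \cite{santandrea,oglialoro,panda} concern balanced paths. To our knowledge, the best possible recovery has not been determined.

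In this paper, we optimize over the measurement on one output port of the unseeded interferometer and obtain three results. The first, Eq.~(\ref{main1}), is the exact relation between the recovered fringe and the number of pulses that a linear receiver can store. The second, Eq.~(\ref{main2}), is the exact phase information per pulse, together with a measurement that extracts it. The third, Eqs.~(\ref{main3}) and (\ref{gap}), is a strictly smaller bound for all measurements made one pulse at a time. This class includes homodyne detection with any response function or electronic delay.

Several ingredients are known. That a sine window maximizes the autocorrelation of a {\it finite} sequence goes back to Fej\'er \cite{fejer,haagerup,willink}, and the same window is used in phase estimation \cite{berry}. Our first result extends the bound to networks with feedback, whose responses are infinitely long, and to the sum over all their ports. The optimality of spectral photon counting is known in noise spectroscopy \cite{ng,tsang26}. Tsang \cite{tsang11} used partial transposition to show that local measurements on pairs of weak thermal modes are inefficient. We apply that idea to a correlated pulse train and obtain a closed form at every intensity. We begin with the receiver and the field that enters it.

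\section{Linear receiver with a finite memory}
\label{sec:rec}

Let the pulses be separated by $\Delta T$ and let the imbalance be $L\Delta T$, with $L\ge1$ an integer. We group the pulses into frames of $L$. The receiver is a passive linear network that treats all frames alike and carries $d$ modes from one frame to the next. Any fixed arrangement of couplers, phase shifters, delay lines and loops is of this type if its delays are multiples of $\Delta T$ and total $d\Delta T$. Switching within a frame is also allowed.

The field of interest has a positive $P$ function, so we can work with complex amplitudes, which vanish for unused inputs. Denote by $\alpha_t\in\mathbb C^L$ the input in frame $t$, by $m_t\in\mathbb C^d$ the stored amplitudes, and by $o_t$ the outputs. Then
\begin{equation}\label{W}
\begin{pmatrix}m_t\\ o_t\end{pmatrix}
=W\begin{pmatrix}m_{t-1}\\ \alpha_t\end{pmatrix},\quad
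W=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\quad W^\dag W=1 .
\end{equation}
A component $y$ of $o_t$ is one time slot at one port, and loss channels count as ports. With the memory empty in the remote past, $o_t=\sum_{k\ge0}T_k\alpha_{t-k}$, where $T_0=D$ and $T_k=CA^{k-1}B$ for $k\ge1$. We will need
\begin{equation}\label{RG}
R=\sum_{k\ge0}T_kT_k^\dag,\qquad \Gamma=\sum_{k\ge0}T_{k+1}T_k^\dag .
\end{equation}

Both can be expressed through $P=\sum_{k\ge0}A^kBB^\dag A^{\dag k}$. The block row $E=(A\ B)$ is a contraction, so $BB^\dag\le1-AA^\dag$. The series therefore converges, with
\begin{equation}\label{P}
0\le P\le1,\qquad P=APA^\dag+BB^\dag .
\end{equation}
Setting $Q=P\oplus 1_L$ and $X=APC^\dag+BD^\dag$, we find by substitution that
\begin{equation}\label{block}
WQW^\dag=\begin{pmatrix}P&X\\ X^\dag&R\end{pmatrix},\qquad \Gamma=CX .
\end{equation}
The trace of the first relation gives $\tr R=L$.

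\section{Output of the unbalanced SU(1,1) interferometer}

We use the single-temporal-mode model of Ref.~\onlinecite{huo}, with vacuum inputs, and add loss. The amplifiers have gain parameters $K_1,K_2>0$, and we write $N_{1,2}=\sinh^2K_{1,2}$. The first amplifier emits independent twin beams $\hat a_s^{(j)},\hat a_i^{(j)}$ with $N_1$ photons each and $\langle\hat a_s^{(j)}\hat a_i^{(j)}\rangle=\sqrt{N_1(N_1+1)}$. The signal acquires a delay $L\Delta T$ and a phase $\theta$. The arms transmit fractions $\tau_s,\tau_i>0$, and the signal output is collected with efficiency $\eta>0$. Its $j$-th pulse is
\begin{eqnarray}
\hat c_j&=&\sqrt{\eta}\cosh K_2\big(\sqrt{\tau_s}\,e^{i\theta}\hat a_s^{(j-L)}+\sqrt{1-\tau_s}\,\hat v_{1j}\big)\nonumber\\
&&+\sqrt\eta\sinh K_2\big(\sqrt{\tau_i}\,\hat a_i^{(j)}+\sqrt{1-\tau_i}\,\hat v_{2j}\big)^\dag\nonumber\\
&&+\sqrt{1-\eta}\,\hat v_{3j},
\end{eqnarray}
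where the $\hat v$ are vacuum modes. The state is Gaussian with zero mean and $\langle\hat c_j\hat c_k\rangle=0$. Up to conjugation, its only nonzero second moments are
\begin{equation}\label{cov}
\langle\hat c_j^\dag\hat c_j\rangle=n_0,\qquad
\langle\hat c_j^\dag\hat c_{j+L}\rangle=\tfrac12 b\,e^{i\theta},
\end{equation}
with
\begin{eqnarray}
n_0&=&\eta\big[\tau_sN_1(N_2+1)+N_2(\tau_iN_1+1)\big],\nonumber\\
b&=&2\eta\sqrt{\tau_s\tau_iN_1N_2(N_1+1)(N_2+1)}\le n_0 .\label{nb}
\end{eqnarray}
It therefore has a positive Gaussian $P$ function with these moments. For the idler output, interchange $\tau_s,\tau_i$ and reverse the sign of $\theta$.

The balanced interferometer would deliver $n_0+b\cos\theta$ photons per pulse, with visibility ${\cal V}_0=b/n_0$. In the unbalanced one, the state at $\theta$ is generated from that at $\theta=0$ by $\exp(i\theta\sum_j\lfloor j/L\rfloor\hat c_j^\dag\hat c_j)$. This operator commutes with each photon number, so direct counting shows no fringe in a correlation function of any order.

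Behind the receiver, Eqs.~(\ref{RG}) and (\ref{cov}) give for the mean photon number in output $y$
\begin{equation}\label{mu}
\mu_y(\theta)=n_0R_{yy}+b\,{\rm Re}\big(e^{-i\theta}\Gamma_{yy}\big).
\end{equation}
A narrow filter can show a high visibility on a small part of the light. To take the size of the fringe into account, we weight each visibility by its flux:
\begin{equation}\label{V}
{\cal V}\equiv\frac{\sum_y(\mu_y^{\max}-\mu_y^{\min})}{\sum_y(\mu_y^{\max}+\mu_y^{\min})}
=\frac{{\cal V}_0}{L}\sum_y|\Gamma_{yy}| .
\end{equation}
The denominator equals $2Ln_0$ for every receiver. Ignoring or merging outputs can only reduce the numerator.

\section{Largest recoverable fringe}

Write $d=qL+r$ with integers $q\ge0$ and $0\le r<L$. We show that, for all gains and losses, the maximum over the receivers of Sec.~\ref{sec:rec} is
\begin{equation}\label{main1}
\max\frac{\cal V}{{\cal V}_0}=\Big(1-\frac rL\Big)\cos\frac{\pi}{q+2}+\frac rL\cos\frac{\pi}{q+3}.
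\end{equation}

\subsection{Upper bound for networks with loops}

The response of a loop has no finite length, so the bound for finite windows does not apply. We use the spectrum of $P$ in its place.

The range of $P$ contains that of $B$ and is invariant under $A$. Restricting the memory to this range leaves every $T_k$ unchanged and keeps $W$ isometric. Since the right side of Eq.~(\ref{main1}) increases with $d$, we may assume $P>0$. Let $p_1\ge\dots\ge p_d$ be its eigenvalues and $e_k$ its orthonormal eigenvectors. Put $p_k=1$ for $k\le0$ and $p_k=0$ for $k>d$, and define
\begin{equation}
u_k=\|X^\dag e_k\|^2/p_k,\qquad v_k=p_k\|Ce_k\|^2 .
\end{equation}
We insert $\sum_ke_ke_k^\dag=1$ into $\Gamma=CX$ and apply the Cauchy--Schwarz inequality to the sum over $y$. For any weights $w_1\ge\dots\ge w_d>0$, this gives
\begin{equation}\label{CS}
\sum_y|\Gamma_{yy}|\le\sum_{k=1}^d\sqrt{u_kv_k}\le\frac12\sum_{k=1}^d\Big(w_ku_k+\frac{v_k}{w_k}\Big).
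\end{equation}

The two sums are bounded with Ky Fan's principle \cite{bhatia}. If a Hermitian matrix $Z$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and the vectors $f_k$ are orthonormal, then $\sum_kz_kf_k^\dag Zf_k\le\sum_kz_k\lambda_k$ for nonincreasing weights $z_k\ge0$. For a complete basis and nondecreasing weights, the inequality is reversed.

For the first sum, take $f_k=Q^{1/2}E^\dag e_k/\sqrt{p_k}$. These vectors are orthonormal because $EQE^\dag=P$. Squaring the first relation in Eq.~(\ref{block}) and using $W^\dag W=1$, we obtain $EQ^2E^\dag=P^2+XX^\dag$. Hence $f_k^\dag Qf_k=p_k+u_k$. The $k$-th eigenvalue of $Q$ is $p_{k-L}$, so
\begin{equation}\label{fan1}
\sum_{k=1}^dw_ku_k\le\sum_{k=1}^dw_k(p_{k-L}-p_k).
\end{equation}

For the second sum, $A^\dag A+C^\dag C=1$ gives $p_k-v_k=e_k^\dag He_k$ with $H=P^{1/2}A^\dag AP^{1/2}$. This nonnegative matrix has the same eigenvalues as $APA^\dag=P-BB^\dag$. The rank of $BB^\dag$ is at most $L$, so Weyl's inequality \cite{bhatia} gives $\lambda_k(H)\ge p_{k+L}$. The weights $1/w_k$ are nondecreasing, and therefore
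\begin{equation}\label{fan2}
\sum_{k=1}^d\frac{v_k}{w_k}\le\sum_{k=1}^d\frac{p_k-p_{k+L}}{w_k}.
\end{equation}

We now choose the weights so that the unknown $p_k$ drop out. For an integer $\nu\ge0$, let $\beta_\nu=\pi/(\nu+2)$ and
\begin{equation}
\xi_i^{(\nu)}=\frac{\sin(i+1)\beta_\nu}{\sin i\beta_\nu},\qquad i=1,\dots,\nu .
\end{equation}
These numbers are positive and satisfy
\begin{equation}\label{rec}
\xi_1=\xi_{i+1}+\frac1{\xi_i}=\frac1{\xi_\nu}=2\cos\beta_\nu,\qquad \xi_i\,\xi_{\nu+1-i}=1 ,
\end{equation}
where $i<\nu$ in the first relation. Divide the indices $1,\dots,d$ into $L$ chains $k=\ell+(i-1)L$, with $\ell=1,\dots,L$. The first $r$ chains have length $\nu=q+1$ and the others have length $\nu=q$. On each chain, set $w_k=\xi_i^{(\nu)}$.

These weights are nonincreasing in $k$ provided that
\begin{equation}
\xi_i^{(q+1)}\ge\xi_i^{(q)}\ge\xi_{i+1}^{(q+1)},\qquad i=1,\dots,q .
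\end{equation}
The first inequality follows by induction on $i$ from $\xi_{i+1}=2\cos\beta_\nu-1/\xi_i$ and $\cos\beta_{q+1}>\cos\beta_q$. The second follows from the first, since $\xi_{i+1}^{(q+1)}=1/\xi_{q+1-i}^{(q+1)}$ and $\xi_i^{(q)}=1/\xi_{q+1-i}^{(q)}$.

On chain $\ell$, put $\delta_i=p_{\ell+(i-1)L}-p_{\ell+iL}$ for $i=0,\dots,\nu$. Their sum telescopes to one. By Eqs.~(\ref{fan1}), (\ref{fan2}) and (\ref{rec}), the chain adds to the bound on Eq.~(\ref{CS}) the amount
\begin{equation}
\frac12\sum_{i=1}^\nu\Big(\xi_i\delta_{i-1}+\frac{\delta_i}{\xi_i}\Big)=\cos\beta_\nu\sum_{i=0}^\nu\delta_i=\cos\beta_\nu .
\end{equation}
This also holds for an empty chain, because $\cos\beta_0=0$. Adding the $L$ chains and using Eq.~(\ref{V}) proves the upper bound in Eq.~(\ref{main1}).

\subsection{Receiver that reaches the bound}

The field consists of $L$ independent subtrains, one for each position in the frame. Send a subtrain through $\nu$ successive delays of one frame each. Tap the line before the first delay and after each delay, so that the taps carry the amplitudes
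\begin{equation}
h_k=\sqrt{\frac2{\nu+2}}\,\sin(k+1)\beta_\nu,\qquad k=0,\dots,\nu .
\end{equation}
No light is lost, since $\sum_kh_k^2=1$. Combine the taps on a Fourier multiport with $Y\ge\nu+1$ outputs, so that $(T_k)_y=h_ke^{2\pi iyk/Y}/\sqrt Y$. Since $\sum_kh_kh_{k+1}=\cos\beta_\nu$, Eq.~(\ref{mu}) becomes
\begin{equation}\label{sine}
\mu_y=\frac1Y\Big[n_0+b\cos\beta_\nu\cos\Big(\theta-\frac{2\pi y}{Y}\Big)\Big].
\end{equation}
Giving $q+1$ storage modes to $r$ of the subtrains and $q$ to the rest attains Eq.~(\ref{main1}). For $r=0$, all subtrains share one fixed line of total delay $qL\Delta T$, and no switch is needed.

\subsection{Addition of photocurrents}

The argument uses only second moments, so it also covers a power-conserving bank of electronic filters that stores $d$ samples. Homodyne detection measures $\hat X_j=\hat c_j+\hat c_j^\dag$, for which
\begin{equation}\label{hom}
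\langle\hat X_j^2\rangle=s\equiv1+2n_0,\qquad \langle\hat X_j\hat X_{j+L}\rangle=b\cos\theta .
\end{equation}
The power in channel $y$ is $sR_{yy}+2b\cos\theta\,{\rm Re}\,\Gamma_{yy}$. The upper bound in Eq.~(\ref{main1}) thus holds with ${\cal V}_0$ replaced by $2b/s$. Without loss, $2b/s=\tanh2K_1\tanh2K_2$, which is the gain factor in the visibility of Ref.~\onlinecite{huo}.

For $d=L$ the bound is $1/2$. The sum of delayed currents used in Ref.~\onlinecite{zhang}, supplemented by their difference, is therefore optimal for its memory. For larger $d$, the deficit in Eq.~(\ref{main1}) falls as $\pi^2/2q^2$, whereas that of a square response falls as $1/q$. With $L=1$, a square response must store 99 samples to reach a factor of $0.99$, and it keeps $1\%$ of the power. The optical receiver above reaches $0.99$ with 21 stored pulses and keeps all the light. No receiver of Sec.~\ref{sec:rec} reaches it with 20.

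\section{Phase information in the recovered interference}

Sensitivity is set by the Fisher information, whose inverse bounds the variance of an unbiased estimate of $\theta$. Its maximum over measurements is the quantum Fisher information (QFI) \cite{bc}. The QFI is additive for independent systems and cannot increase when modes are discarded. For a thermal mode with mean photon number $n(\theta)$, it equals $n'^2/[n(n+1)]$, where the prime denotes $\partial/\partial\theta$.

Below, an overline denotes the average over $x\in[0,2\pi)$, and
\begin{equation}
n(x)=n_0+b\cos(x-\theta)
\end{equation}
is the spectrum of a subtrain. We use the elementary integral
\begin{equation}\label{int}
\overline{\left(\frac{b^2\sin^2x}{a+b\cos x}\right)}=a-\sqrt{a^2-b^2},\qquad a\ge b .
\end{equation}

\subsection{Arbitrary measurements}

We show that the QFI of $M$ consecutive pulses is at most $(M+2L)F_Q$, and that its value per pulse tends to $F_Q$ as $M\to\infty$, where
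\begin{eqnarray}\label{main2}
F_Q&=&\overline{n'^2/[n(n+1)]}\nonumber\\
&=&\sqrt{(n_0+1)^2-b^2}-\sqrt{n_0^2-b^2}-1 .
\end{eqnarray}
The second line follows from Eq.~(\ref{int}) by partial fractions. Without loss, Eq.~(\ref{nb}) gives $n_0^2-b^2=(N_1-N_2)^2$ and $(n_0+1)^2-b^2=(1+N_1+N_2)^2$, so that
\begin{equation}\label{min}
F_Q=2\min(N_1,N_2).
\end{equation}

For the upper bound, consider a subtrain with $M_1$ pulses, numbered consecutively. Let $J$ be the even number among $M_1+1$ and $M_1+2$, and let $x_k=(2\pi k+\chi)/J$ for $k=0,\dots,J-1$, with any $\chi$. Take independent thermal modes with $P$-function amplitudes $\zeta_k$ and mean photon numbers $n(x_k)$, and form a ring of $J$ pulses,
\begin{equation}\label{ring}
\alpha_j=J^{-1/2}\sum_ke^{ijx_k}\zeta_k,\qquad j=0,\dots,J-1 .
\end{equation}
For $|l|\le J-2$, the moment $\langle\alpha_{j+l}\alpha_j^*\rangle$ equals $n_0$ at $l=0$, equals $be^{\pm i\theta}/2$ at $l=\pm1$, and vanishes otherwise. The first $M_1$ pulses of the ring thus have exactly the state of the subtrain. The transformation (\ref{ring}) does not involve $\theta$, so the QFI of the subtrain is at most the sum of $n'^2/[n(n+1)]$ over the points $x_k$. This holds for all $\chi$, apart from isolated values at which some $n(x_k)$ vanishes. Averaging over $\chi\in[0,2\pi)$ gives $JF_Q$, and adding the subtrains gives $(M+2L)F_Q$.

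For the converse, count photons in the discrete Fourier modes of the $M_1$ pulses. Weight the count at frequency $2\pi k/M_1$ by $g(2\pi k/M_1)$, where $g$ is a real trigonometric polynomial. The weighted sum is $\hat O=\sum_{jk}G_{jk}\hat c_j^\dag\hat c_k$, with $G$ circulant. In terms of $\Sigma_{jk}=\langle\hat c_k^\dag\hat c_j\rangle$, the Gaussian moment theorem gives
\begin{equation}
\langle\hat O\rangle=\tr G\Sigma,\qquad {\rm Var}\,\hat O=\tr[G\Sigma G(\Sigma+1)] .
\end{equation}
The matrix $\Sigma$ differs only in two corner entries from the circulant matrix with spectrum $n$. Hence $\langle\hat O\rangle'=M_1\overline{gn'}+O(1)$ and ${\rm Var}\,\hat O=M_1\overline{g^2n(n+1)}+O(1)$. The Fisher information of the counts is at least $(\langle\hat O\rangle')^2/{\rm Var}\,\hat O$. Per pulse, it is thus asymptotically at least
\begin{equation}
\big(\overline{gn'}\big)^2\big/\,\overline{g^2n(n+1)} .
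\end{equation}
Trigonometric polynomials approximate $n'/[n(n+1)]$ in the mean square with weight $n(n+1)$, so the supremum over $g$ is $F_Q$. This proves Eq.~(\ref{main2}). The optical measurement does not depend on $\theta$.

\subsection{Pulse-by-pulse measurements}

Suppose now that each pulse is measured separately, in a way that may depend on all earlier outcomes. Local oscillators, single-pulse nonlinear operations and any processing of the record are allowed. A slow homodyne detector belongs to this class, because it measures the $\hat X_j$ and filters the results. We show that the Fisher information from $M$ pulses is at most $(M+2L)F_T$, where
\begin{equation}\label{main3}
F_T=s^2\sqrt{1-\frac{4b^2}{s^2+1}}-(s^2-1)\sqrt{1-\frac{4b^2}{s^2-1}}-1 ,
\end{equation}
and that
\begin{equation}\label{gap}
\frac1{F_T}\ge\frac1{F_Q}+\frac1{b^2}.
\end{equation}

Each element of such a measurement is a positive combination of tensor products of positive single-pulse operators. Transposing the odd pulses of every subtrain in the Fock basis turns it into another valid measurement. If the state is transposed as well, all probabilities stay the same. The transposed state is physical, because transposition only replaces $\alpha_j$ by $\alpha_j^*$ for odd $j$ in a positive $P$ function. The information is therefore bounded by the QFI of this state, and hence by that of the transposed rings.

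Pair the ring frequencies $x_k$ and $x_{k+J/2}=x_k+\pi$, and set
\begin{equation}
\epsilon=\frac{\zeta_k+\zeta_{k+J/2}}{\sqrt2},\qquad \omega=\frac{\zeta_k-\zeta_{k+J/2}}{\sqrt2}.
\end{equation}
By Eq.~(\ref{ring}), $\epsilon$ contains only even pulses and $\omega$ only odd pulses. Both have mean square $n_0$, and $\langle\epsilon\omega^*\rangle=\gamma\equiv b\cos(x_k-\theta)$. The amplitudes $z_\pm=(\epsilon\pm\omega^*)/\sqrt2$, taken over all pairs, are thus related to the transposed pulses by a unitary matrix that does not involve $\theta$. They are mutually independent, with $\langle|z_\pm|^2\rangle=n_0$ and $\langle z_\pm^2\rangle=\pm\gamma$. Each describes a single-mode Gaussian state with quadrature variances $s+2\gamma$ and $s-2\gamma$, in units of the vacuum noise.

A zero-mean single-mode Gaussian state with covariance matrix $\sigma$ and purity $\Pi=(\det\sigma)^{-1/2}$ has the QFI \cite{pinel}
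\begin{equation}
\frac{\tr[(\sigma^{-1}\sigma')^2]}{2(1+\Pi^2)}+\frac{2\Pi'^2}{1-\Pi^4}.
\end{equation}
Here ${\cal D}\equiv\det\sigma=s^2-4\gamma^2\ge1+4n_0>1$. With $S=s^2+4\gamma^2-1$, each mode contributes
\begin{eqnarray}\label{fT}
f_T&=&\frac{4\gamma'^2(s^2+4\gamma^2)}{{\cal D}({\cal D}+1)}+\frac{32\gamma^2\gamma'^2}{{\cal D}({\cal D}^2-1)}
=\frac{4\gamma'^2S}{{\cal D}^2-1}\nonumber\\
&=&4\gamma'^2\Big(\frac{s^2-1}{{\cal D}-1}-\frac{s^2}{{\cal D}+1}\Big).
\end{eqnarray}
Averaging over $\chi$ bounds the information of a subtrain by $J\overline{f_T}$. Equation~(\ref{int}) implies, for $a>4b^2$,
\begin{equation}
\overline{\left(\frac{4b^2\sin^2x}{a-4b^2\cos^2x}\right)}=1-\sqrt{1-\frac{4b^2}{a}} .
\end{equation}
Taking $a=s^2\mp1$ gives $\overline{f_T}=F_T$, which proves the bound (\ref{main3}).

To compare it with $F_Q$, let $f_Q$ be the mean of $n'^2/[n(n+1)]$ at $x$ and $x+\pi$:
\begin{equation}
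f_Q=\sum_\pm\frac{2\gamma'^2}{(s\pm2\gamma)^2-1}=\frac{4\gamma'^2S}{{\cal D}^2-1-2S}.
\end{equation}
Then $1/f_T=1/f_Q+1/(2\gamma'^2)$. The function $uv/(u+v)$ is jointly concave for positive arguments, while $\overline{f_Q}=F_Q$ and $\overline{2\gamma'^2}=b^2$. Jensen's inequality gives Eq.~(\ref{gap}).

The bound $F_T$ is tight in two limits. For homodyne detection at $\theta=\pi/2$, Eq.~(\ref{hom}) describes a Gaussian record with covariance matrix $\Lambda=s1$. Its Fisher information is $\frac12\tr(\Lambda^{-1}\Lambda')^2=(M-L)b^2/s^2$ for $M\ge L$. Any other working point can be moved to $\pi/2$ by advancing the local-oscillator phase from frame to frame. The best pulse-by-pulse information per pulse, $F_{\rm pp}$, therefore obeys
\begin{equation}\label{sandwich}
\frac{b^2}{(1+2n_0)^2}\le F_{\rm pp}\le F_T<b^2 .
\end{equation}
For $n_0\ll1$, homodyne detection is optimal in this class to leading order.

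Heterodyne detection gives a complex Gaussian record with covariance $\Sigma+1$. The two arguments of the preceding subsection apply with $n(n+1)$ replaced by $(n+1)^2$. Differentiating Eq.~(\ref{int}) with respect to $a$, we find the rate
\begin{equation}\label{het}
F_{\rm het}=\frac{n_0+1}{\sqrt{(n_0+1)^2-b^2}}-1 .
\end{equation}
Without loss, $F_{\rm het}=2N_1N_2/(1+N_1+N_2)$. As $N_2\to\infty$ at fixed $N_1$, both this rate and $F_Q$ tend to $2N_1$, and so does $F_T$.

\subsection{Photon counting behind the tapped line}

A small optical memory is enough to pass the pulse-by-pulse bound. Send $M$ pulses, followed by vacuum, through the receiver of Eq.~(\ref{sine}) with $\nu=q$. The network acts on them as an isometry $U$. Weight the counts in port $y$ by $g_y$, and let $g$ be the corresponding diagonal matrix. With $G=U^\dag gU$, the weighted sum has mean $\tr G\Sigma$ and variance
\begin{equation}
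\tr(U^\dag g^2U\Sigma)+\tr(G\Sigma G\Sigma)\le s\,\tr(U^\dag g^2U\Sigma).
\end{equation}
Here we used $\Sigma\le n_0+b\le2n_0$ and $G^2\le U^\dag g^2U$. Choosing $g_y=\mu_y'/\mu_y$ at the working point, we see that the information per pulse for large $M$ is at least $s^{-1}\sum_y\mu_y'^2/\mu_y$.

For $q=1$ and $Y=2$, the receiver is an unbalanced Mach--Zehnder interferometer. At $\theta=\pi/2$ it gives
\begin{equation}\label{mz}
F\ge\frac{b^2}{4n_0(1+2n_0)} .
\end{equation}
By Eq.~(\ref{sandwich}), this exceeds the information of every pulse-by-pulse measurement whenever $n_0\le0.18$. The advantage is at least $1/[4n_0(1+2n_0)]$, whatever the losses inside the interferometer.

For $Y\to\infty$ and any $\theta$, Eq.~(\ref{int}) gives
\begin{equation}
F\ge\frac{n_0-\sqrt{n_0^2-b^2\cos^2\beta_q}}{1+2n_0}.
\end{equation}
Since $F_Q\le n_0-\sqrt{n_0^2-b^2}$, the tapped line approaches the quantum limit for weak light as $q$ grows.

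\section{Discussion}

Does recovering the fringe mean that the imbalance has been undone? The two can be separated. By Eq.~(\ref{main1}), the visibility can be brought arbitrarily close to its balanced value. The sensitivity cannot. The integrand of Eq.~(\ref{main2}) is the single-port QFI of the balanced interferometer, so the imbalance replaces that QFI by its average over the phase. For $N_1=N_2=N$ and no loss, the balanced QFI approaches $4N(N+1)$ near the dark fringe, but its average is only $2N$. This is half of what a coherent pulse with $N$ photons gives against an external reference. The noise reduction observed in Ref.~\onlinecite{huo} therefore cannot give Heisenberg scaling from one port of the unseeded lossless interferometer. The missing information is in the correlations with the other port. The two ports together retain $4N_1(N_1+1)$ per pulse, because the delay and the second amplifier are unitary operations independent of $\theta$.

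Is adding photocurrents equivalent to adding fields? Both obey the same bound on the fringe as a function of memory, but Eq.~(\ref{gap}) shows that they never carry the same information. At low gain and without loss, homodyne detection gives $4N_1N_2$ to leading order, against the limit $2\min(N_1,N_2)$. The gap also survives at high gain. For $N_1=N_2\to\infty$ without loss, Eq.~(\ref{main3}) gives $F_T/F_Q\to1/\sqrt2$. Amplitude measurement is efficient when the second amplifier dominates and both quadratures are recorded. For the power gains $2.8$ and $10$ of Ref.~\onlinecite{huo}, and neglecting loss, Eqs.~(\ref{min}) and (\ref{het}) give $F_Q=3.6$ and $F_{\rm het}\approx2.75$.

\section{Summary and future perspective}

We have found the largest fringe that a passive receiver with a given memory can recover from an unbalanced SU(1,1) interferometer, the exact phase information in one output port, and a smaller bound for all pulse-by-pulse measurements. The first two are attained by explicit receivers. For sensing with undetected photons at low gain, they favor an optical delay line before the detector over homodyne detection. The fringe bound uses only the moments in Eq.~(\ref{cov}), so it applies equally to an unbalanced linear interferometer fed with mutually incoherent pulses.

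The results are theoretical and assume vacuum inputs, one temporal mode per pulse, and a delay equal to a whole number of pulse periods. Equation~(\ref{main1}) does not cover receivers that amplify or that are switched with a period longer than one frame, although Eq.~(\ref{main2}) does. We have shown that $F_T$ is attained asymptotically at low gain and for a strong second amplifier. The best pulse-by-pulse measurement between these limits remains to be found.

\end{document}
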